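\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\bW}{\mathb{W}}
\renewcommand{\bW}{\mathbb W}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\mgl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\otimes}
\newcommand{\U}{\mathrm U}
\newcommand{\ch}{\operatorname{ch}}
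\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Local Weyl modules at singular points of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the local Weyl modules $W_A(n\om_1)$ over $\msl_r\T A$, and the corresponding symmetric coinvariant
algebras, when $A$ is the first infinitesimal neighbourhood of a line in an affine space of any dimension and when
$A$ is the cusp. For $\msl_2$ we also treat the union of any number of coordinate axes.
As an application we bound the Weyl modules at all curve singularities of minimal multiplicity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finitely generated commutative $\C$-algebra with a maximal ideal $\fm$. We write $a(0)$ for the class of
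$a\in A$ in $A/\fm=\C$. Fix a decomposition $\msl_r=\fn_-\oplus\fh\oplus\fn_+$, simple coroots $h_i$ and negative simple
root vectors $f_i$, and let $V=\C^r$. The local Weyl module $W_A(\la)$ with dominant weight $\la$ is the
$\msl_r\T A$-module generated by a vector $w$ subject to
\[
(\fn_+\T A)w=0,\qquad (h\T a)w=a(0)\la(h)w,\qquad (f_i\T 1)^{\la(h_i)+1}w=0
\]
(see \cite{CP,FL,CFK}). For $a\in A$ let $a^{(i)}\in A^{\T n}$ be $a$ placed in the $i$-th factor, and put
$p(a)=a^{(1)}+\dots+a^{(n)}$. The symmetric coinvariant algebra of $(A,\fm)$ is
\[
R_n(A)=A^{\T n}/\big(p(a):a\in\fm\big).
\]
The elements $p(a)$ generate the maximal ideal of $(A^{\T n})^{S_n}$ at the point $n\cdot[\fm]$.
Feigin and Loktev \cite[Section 2]{FL} proved that
\begin{equation}\label{FL}
W_A(n\om_1)\simeq\big(V^{\T n}\T R_n(A)\big)^{S_n}.
\end{equation}
Thus the character of $W_A(n\om_1)$ is the Frobenius character $\Frob R_n(A)$ in $r$ variables.

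At a smooth point of a curve $R_n(A)$ is the regular representation. At a smooth point of a surface it has dimension
$(n+1)^{n-1}$, by a theorem of Haiman \cite{H2}. The problem of describing the Weyl modules at singular points was
raised in \cite[Section 1]{FL}. Kuwabara \cite{Ku} solved it for the weights $n\om_1$ at the node $xy=0$, where
\begin{equation}\label{node}
R_n(A)\simeq\C[S_n]\oplus\big(\Ind_{S_2}^{S_n}\sgn\big)^{\oplus(n-1)}.
\end{equation}
Individual weight multiplicities are studied in \cite{L}, and lower bounds for quotient surface singularities are
given in \cite{GHL}. To our knowledge, the node is the only singular point of a curve at which $R_n(A)$ has been
computed for all $n$.

Our main result gives the answer for a family of singularities of arbitrary multiplicity and embedding dimension.
For a vector space $U$ of dimension $d$ put
\[
A_U=\C[x]\T(\C\oplus U),\qquad U\cdot U=0,\qquad \fm=(x,U).
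\]
This is the first infinitesimal neighbourhood of a line in $\C^{d+1}$, also called a rope. For $d=1$ it is the double
line $y^2=0$. The algebra $R_n(A_U)$ is graded by the degree in $x$, which we record by $q$. It also carries an action of
$GL(U)$, whose weights we record by $u=(u_1,\dots,u_d)$. Let
$P_\la(X;q)=\sum_\mu K_{\mu'\la'}(q)s_\mu(X)$ be the $q$-Whittaker function, where $K_{\mu\la}(q)$ is the Kostka--Foulkes
polynomial. We write $\bar\la=(\la_2,\la_3,\dots)$ and $(q)_m=(1-q)\cdots(1-q^m)$.

\medskip

\noindent{\bf Theorem A}. For all $n$ and $d$ one has
\begin{equation}\label{main}
\Frob R_n(A_U)=\sum_{\la\vdash n}\frac{(q)_{\la_1}}{\prod_{j\ge1}(q)_{\la_j-\la_{j+1}}}\,
P_\la(X;q)\,P_{\bar\la}(u;q).
\end{equation}
In particular, there is an isomorphism of $S_n\times GL(U)$-modules
\[
R_n(A_U)\simeq\bigoplus_{\al}\Big(\Ind_{S_{\al_1}\times S_{\al_2}\times\cdots}^{S_n}\sgn\Big)\T
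\bigotimes_i\Lambda^{\al_i-1}U,
\]
where $\al$ runs over the compositions of $n$, and
\[
\sum_{n\ge0}\dim W_{A_U}(n\om_1)\,z^n=\Big(1-\sum_{j\ge1}\binom{d}{j-1}\binom rj z^j\Big)^{-1}.
\]

\medskip

For the double line, $\dim R_n=1,3,12,66,450,\dots$ counts the ordered set partitions of $\{1,\dots,n\}$ with blocks of
size at most two, and the Weyl modules for $\msl_2$ have Pell dimensions $2,5,12,29,\dots$.
Formula \eqref{main} is also an upper bound at every curve singularity of minimal multiplicity $d+1$
(Corollary \ref{bound}). If $U$ is replaced by an odd line, it becomes the character formula for the superspace
coinvariant ring due to Rhoades--Wilson \cite{RW} and Murai--Rhoades--Wilson \cite{MRW} (Remark \ref{super}).

The other two theorems concern reduced curves.

\medskip

\noindent{\bf Theorem B}. The isomorphism \eqref{node} holds for the cusp $A=\C[t^2,t^3]$ and all $n\ge2$. Hence
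$\dim R_n(A)=(n+1)!/2$ and $\dim W_A(n\om_1)=r^n+(n-1)\binom r2r^{n-2}$.

\medskip

\noindent{\bf Theorem C}. Let $A=\C[x_1,\dots,x_d]/(x_ix_j:i\ne j)$ and $r=2$. If $q_i$ records the degree in $x_i$ and $s$
records the weight, then
\[
\sum_{n\ge0}z^n\ch W_A(n\om_1)=\big((1-zs)(1-z/s)\big)^{d-1}\prod_{i=1}^d\ \sum_{a,b\ge0}
\frac{(q_i)_{a+b}}{(q_i)_a(q_i)_b}\,z^{a+b}s^{a-b}.
\]
In particular, $\dim W_A(n\om_1)=\sum_{j\ge0}\binom{d+j-1}{j}\binom{n+1}{2j+1}$.

\medskip

These theorems do not solve the problem for arbitrary singularities, and we do not treat weights other than $n\om_1$.
For instance, among the plane double points $y^2=x^l$ the algebra $R_n$ is now known for $l=2,3$ and for $l\ge n$,
whereas for $4\le l<n$ we obtain only an upper bound.

Theorem A is proved by comparing two estimates. The upper estimate comes from a filtration of $S^n(V\T A_U)$ by Weyl
modules over a smooth curve. This filtration is the Howe duality for current algebras of Feigin, Khoroshkin and
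Makedonskyi \cite{FKM}; we prove the part of it that we use. The lower estimate comes from moving the points apart, as in
the method of orbits of Garsia and Procesi \cite{GP}.

Section \ref{prelim} contains the facts on coinvariants and on Weyl modules over $\msl_r[x]$ that are needed later.
Section \ref{ropes} is devoted to Theorem A and its consequences. The cusp and the coordinate axes are treated in
Section \ref{reduced}.

\section{Coinvariants and Weyl modules}\label{prelim}

\subsection{Power sums}

\begin{lem}\label{trunc}
If $I\subset\fm^n$ is an ideal, then $R_n(A)=R_n(A/I)$.
\end{lem}
\begin{proof}
Let $a\in\fm$. All the elements $p(a^k)$, $k\ge1$, vanish in $R_n(A)$. By Newton's identities
$\prod_i(T-a^{(i)})=T^n$ in $R_n(A)[T]$, so $(a^{(i)})^n=0$. It remains to note that the $n$-th powers span $\fm^n$.
\end{proof}

\begin{lem}\label{weighted}
Let $b_1,\dots,b_\ell$ be positive integers. The polynomials $\sum_ib_it_i^a$, $a=1,\dots,\ell$, have no common zero in
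$\C^\ell$ except the origin. A general fibre of the map $\C^\ell\to\C^\ell$ that they define consists of $\ell!$ points,
each with pairwise distinct coordinates.
\end{lem}
\begin{proof}
At a nonzero common zero, collect the equal nonzero coordinates. This gives a linear relation with positive coefficients
among the vectors $(t,t^2,\dots,t^\ell)$ for at most $\ell$ distinct nonzero values of $t$, which is impossible.
So the map is finite, of degree $\ell!$ by B\'ezout's theorem. The images of the diagonals are proper closed subsets.
\end{proof}

\subsection{Weyl modules over a smooth curve}
Let $\la$ be a partition with fewer than $r$ parts and let $m_j=\la_j-\la_{j+1}$. The global Weyl module $\bW(\la)$ over
$\msl_r[x]$ is generated by a vector $w$ with the relations
\[
\fn_+[x]w=0,\qquad hw=\la(h)w\ \ (h\in\fh),\qquad f_j^{m_j+1}w=0.
\]
Put $\Lambda_\la=\bigotimes_j\C[x_{j,1},\dots,x_{j,m_j}]^{S_{m_j}}$. This is a graded polynomial ring in $\la_1$
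variables with Hilbert series $\prod_j(q)_{m_j}^{-1}$. We use two known results.

\begin{thm}\label{known}
$(i)$ \cite{CP,CFK} The ring $\Lambda_\la$ acts on $\bW(\la)$ on the right by graded $\msl_r[x]$-endomorphisms, and
$(h_j\T x^a)w=w\cdot\sum_k x_{j,k}^a$.

$(ii)$ \cite{CL} The local Weyl module $W(\la)=\bW(\la)/\bW(\la)\Lambda_\la^+$, where $\Lambda_\la^+$ is the ideal of elements
of positive degree, has graded character $P_\la(X_1,\dots,X_r;q)$.
\end{thm}

Recall also that $P_\la(X;1)=\prod_ie_{\la'_i}(X)$.

\begin{lem}\label{span}
Let $G$ be a graded $\msl_r[x]$-module which is a sum of finite-dimensional $\msl_r$-modules. Let $K\subset G$ be a graded
subspace of weight $\la$ such that $\fn_+[x]K=0$ and $\fh[x]K\subset K$. Then there is a surjection of graded
$\msl_r$-modules
\[
W(\la)\T K\to\U(\msl_r[x])K,
\]
where $\msl_r$ acts on the first factor. It commutes with every $\msl_r[x]$-endomorphism of $G$ that preserves $K$.
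\end{lem}
\begin{proof}
Every $k\in K$ satisfies the defining relations of $w$. Hence $yw\T k\mapsto yk$, $y\in\U(\msl_r[x])$, is a well defined map
from $\bW(\la)\T K$ onto $\U(\msl_r[x])K$. For $h\in\fh[x]$ the vectors $yhw\T k$ and $yw\T hk$ have the same image.
Choose a graded $\msl_r$-stable complement $Y\simeq W(\la)$ to $\bW(\la)\Lambda_\la^+$. Then $\bW(\la)=Y\Lambda_\la$ by the
graded Nakayama lemma. Since $\Lambda_\la$ is generated by the power sums in Theorem \ref{known}, $(i)$, the restriction of
the map to $Y\T K$ is still surjective.
\end{proof}

\section{Ropes}\label{ropes}

\subsection{Two commuting current algebras}
If $U'\subset U$ is a coordinate subspace, then $R_n(A_{U'})$ is the sum of those weight spaces of $R_n(A_U)$ that do not
involve the remaining coordinates. The functions $P_{\bar\la}(u;q)$ are compatible with setting variables equal to zero.
So it suffices to prove \eqref{main} when $d\ge n$. We also take $r>n$.

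Let $E=\C\oplus U$, with basis $\ve_1=1$ and $\ve_2,\dots,\ve_{d+1}\in U$, and let $E_{ij}\in\mgl(E)$ be the matrix units.
We identify $A=A_U$ with $E[x]$. Multiplication by $x^a$ is the operator $\Id\T x^a$, and multiplication by $\ve_jx^a$,
$j\ge2$, is $E_{j1}\T x^a$. So $\fm$ acts on $A$ as the abelian subalgebra
\[
\fa=\fu[x]\oplus\big(\Id\T x\C[x]\big)\subset\mgl(E)[x],\qquad\fu=\mathrm{span}\{E_{j1}:j\ge2\}.
\]
The space
\[
M=S^n(V\T E[x])=\big(V^{\T n}\T A^{\T n}\big)^{S_n}
\]
carries commuting actions of $\mgl(V)[x]$ and $\mgl(E)[x]$, and
\[
M/\fa M=\big(V^{\T n}\T R_n(A)\big)^{S_n}.
\]
The part of $M$ of degree zero in $x$ is $S^n(V\T E)=\bigoplus_{\la\vdash n}V_\la\T E_\la$, where $V_\la$ and $E_\la$ are the
irreducible modules of highest weight $\la$. Let $w_\la\in V_\la\T E_\la$ be the product of the highest weight vectors.

\begin{lem}\label{degzero}
Each $\mgl(V)$-weight space of $M$ is generated over $\mgl(E)[x]$ by its part of degree zero. The same holds with $V$ and
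$E$ interchanged.
\end{lem}
\begin{proof}
The weight space $M_\nu$ is a sum of irreducible polynomial $GL(E)$-modules of degree $n$. Since $\dim E\ge n$, each of
them has the weight $(1^n,0,\dots,0)$. So $M_\nu$ is generated by its subspace of this weight, which is
$(V^{\T n})_\nu\T\C[x_1,\dots,x_n]$. On this subspace $E_{ii}\T x$ acts as multiplication by $x_i$, $1\le i\le n$.
The second claim is symmetric to the first.
\end{proof}

\subsection{The upper bound}
Let $F_n$ denote the right hand side of \eqref{main}.

\begin{prop}\label{upper}
The difference $F_n-\Frob R_n(A_U)$ is a linear combination of Schur functions $s_\mu(X)$ with coefficients in
$\mathbb Z_{\ge0}[q,u_1,\dots,u_d]$.
\end{prop}
\begin{proof}
List the partitions of $n$ as $\la^1,\la^2,\dots$ so that a partition which is larger in the dominance order comes earlier.
Let $M^i\subset M$ be generated by $w_{\la^1},\dots,w_{\la^i}$ under the two current algebras. By Lemma \ref{degzero} this
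filtration is exhaustive. Fix $i$, and put $\la=\la^i$ and $G=M^i/M^{i-1}$. The functor of $\fa$-coinvariants is right
exact. So it suffices to bound $G/\fa G$ by the term of $F_n$ labeled by $\la$.

Let $\nu$ be a weight such that $\nu-\la$ is a nonzero sum of positive roots. It can occur in $V_\mu$ or in $E_\mu$ only if
$\mu>\la$. By Lemma \ref{degzero}, the $\mgl(V)$-weight space and the $\mgl(E)$-weight space of $M$ of weight $\nu$ both
lie in $M^{i-1}$. In particular, the image $w\in G$ of $w_\la$ is killed by the currents with values in the positive
nilpotent subalgebras of both $\mgl(V)$ and $\mgl(E)$.

Let $K\subset G$ be the subspace of $\mgl(V)$-weight $\la$. By Lemma \ref{degzero} again, $K=\U(\mgl(E)[x])w$.
The space $K$ is killed by the positive nilpotent currents of $\mgl(V)$ and is stable under the diagonal ones, and it
generates $G$ over $\msl(V)[x]$. Lemma \ref{span} gives a surjection $W(\la)\T K\to G$ which commutes with $\mgl(E)[x]$.
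We obtain a surjection of graded $\msl(V)$-modules
\begin{equation}\label{step1}
W(\la)\T(K/\fa K)\to G/\fa G.
\end{equation}

It remains to bound $K/\fa K$. Let $K_0\subset K$ be generated from $w$ by the diagonal currents $E_{jj}\T x^a$. The
negative nilpotent subalgebra of $\mgl(E)$ is the sum of $\fu$ and the negative nilpotent subalgebra of $\msl(U)$. Hence
\[
K=\fu[x]K+\U(\msl(U)[x])K_0
\]
by the PBW theorem. We apply Lemma \ref{span} to the algebra $\msl(U)[x]$ and the subspace $K_0$, whose weight is $\bar\la$.
The elements $\Id\T x^a$ are central, so we get a surjection
\begin{equation}\label{step2}
W(\bar\la)\T\Big(K_0\Big/\sum_{a\ge1}(\Id\T x^a)K_0\Big)\to K/\fa K.
\end{equation}

Since $\la_{d+1}=0$, the vector $w_\la$ does not involve $\ve_{d+1}$ and is killed by all $E_{d+1,d+1}\T x^a$. Therefore
$K_0$ is generated from $w$ by the currents $h_j\T x^a$ of $\msl(E)$. By Theorem \ref{known}, $(i)$, it is a quotient of
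$\Lambda_\la$. The identity $\Id=\sum_jjh_j+(d+1)E_{d+1,d+1}$ shows that $\Id\T x^a$ acts on $K_0$ as multiplication by
\[
\pi_a=\sum_j j\sum_{k=1}^{m_j}x_{j,k}^a .
\]
There are $\sum_jm_j=\la_1$ variables here. By Lemma \ref{weighted} the elements $\pi_1,\dots,\pi_{\la_1}$ form a homogeneous
system of parameters in the polynomial ring $\Lambda_\la$, and hence a regular sequence. So the Hilbert series of the second
factor in \eqref{step2} is coefficientwise at most $(q)_{\la_1}/\prod_j(q)_{m_j}$. Now \eqref{step1}, \eqref{step2} and
Theorem \ref{known}, $(ii)$, give the required bound.
\end{proof}

\subsection{The lower bound}
Consider the algebra
\[
N=A^{\T n}/\big(p(vx^a):v\in U,\ a\ge0\big)=\bigoplus_{k=0}^nN_k,
\]
where $k$ is the degree in $U$. Each $N_k$ is a finitely generated graded module over $\C[x_1,\dots,x_n]$. With
$p_a=x_1^a+\dots+x_n^a$, the component of $R_n(A)$ of degree $k$ in $U$ is
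\[
R_{n,k}=N_k/(p_1,p_2,\dots)N_k.
\]

\begin{lem}\label{newton}
Let $\ell=n-k$. Then $R_{n,k}=N_k/(p_1,\dots,p_\ell)N_k$.
\end{lem}
\begin{proof}
The module $N_k$ is generated by the tensors $\xi$ which have $1$ in the positions of a set $J$ of size $\ell$ and vectors
of $U$ in the other positions. Fix such a tensor and put $\varphi(T)=\prod_{i\in J}(T-x_i)$. For $j\notin J$ write
$\xi=v^{(j)}\xi'$, where $v\in U$ and $\xi'$ has $1$ in position $j$. The element $\sum_i\varphi(x_i)v^{(i)}$ is a
$\C[x_1,\dots,x_n]$-linear combination of the $p(vx^a)$. So in $N$ we have
\[
0=\sum_{i=1}^n\varphi(x_i)v^{(i)}\xi'=\varphi(x_j)\xi.
\]
Indeed, the terms with $i\in J$ vanish because $\varphi(x_i)=0$, and the terms with $i\notin J\cup\{j\}$ vanish because
$U\cdot U=0$. Thus $\varphi(x_i)\xi=0$ for every $i$. Summing the relations $x_i^a\varphi(x_i)\xi=0$ over $i$, we find that
$p_{a+\ell}\,\xi\in(p_a,\dots,p_{a+\ell-1})\xi$ for all $a\ge1$. The claim follows by induction on $a$.
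\end{proof}

\begin{prop}\label{lower}
Let $\ell=n-k\ge1$. Then
\[
\dim R_{n,k}\ge\sum_{(B_1,\dots,B_\ell)}\ \prod_{i=1}^\ell\binom{d}{|B_i|-1},
\]
where the sum is over the ordered set partitions of $\{1,\dots,n\}$ into $\ell$ nonempty blocks.
\end{prop}
\begin{proof}
By Lemma \ref{newton} and the graded Nakayama lemma, $N_k$ is generated over $\C[p_1,\dots,p_\ell]$ by $\dim R_{n,k}$
elements. For $z\in\C^n$ let $N_k(z)$ be the fibre of the $\C[x_1,\dots,x_n]$-module $N_k$ at $z$. Let $c\in\C^\ell$, and let
$\Omega$ be a finite set of points $z$ such that $p_a(z)=c_a$ for $1\le a\le\ell$. The Chinese remainder theorem gives
\begin{equation}\label{fibres}
\dim R_{n,k}\ge\dim N_k/(p_1-c_1,\dots,p_\ell-c_\ell)N_k\ge\sum_{z\in\Omega}\dim N_k(z).
\end{equation}

Suppose that the coordinates of $z$ take exactly $\ell$ values, and let $B_1,\dots,B_\ell$ be the sets of positions on
which they are constant. By Lagrange interpolation, the fibre of $N$ at $z$ is
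\[
\bigotimes_{i=1}^\ell\big(E^{\T B_i}/\fu E^{\T B_i}\big).
\]
We have $\fu\Lambda^bE\subset\Lambda^bU$. So $E^{\T b}/\fu E^{\T b}$ maps onto $\Lambda^bE/\Lambda^bU\simeq\Lambda^{b-1}U$, which has
degree $b-1$ in $U$. Since $\sum_i(|B_i|-1)=k$, we conclude that
\[
\dim N_k(z)\ge\prod_{i=1}^\ell\binom d{|B_i|-1}.
\]
Take $c$ general. By Lemma \ref{weighted}, each unordered set partition $\{B_1,\dots,B_\ell\}$ arises from exactly $\ell!$
points $z$ with $p_a(z)=c_a$. It remains to apply \eqref{fibres} to the set of all these points.
\end{proof}

\begin{proof}[Proof of Theorem A]
At $q=1$ the coefficient $(q)_{\la_1}/\prod_j(q)_{m_j}$ is the number of compositions which are rearrangements of $\la'$.
The columns of $\bar\la$ have lengths $\la'_i-1$. Hence
\begin{equation}\label{qone}
F_n|_{q=1}=\sum_\al\prod_ie_{\al_i}(X)\,e_{\al_i-1}(u),
\end{equation}
where $\al$ runs over the compositions of $n$. Put $u_1=\dots=u_d=1$ and take the coefficient of $X_1\cdots X_n$. The result
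is the sum over $\ell$ of the lower bounds in Proposition \ref{lower}. The same operation applied to $\Frob R_n(A_U)$ gives
$\dim R_n(A_U)$. So the difference in Proposition \ref{upper} has nonpositive value under this operation. As the
coefficient of $X_1\cdots X_n$ in every $s_\mu$, $\mu\vdash n$, is positive, the difference is zero. This proves
\eqref{main}. The other two statements follow from \eqref{qone} and \eqref{FL}.
\end{proof}

\subsection{Consequences}
The hypothesis of the next corollary holds for every Cohen--Macaulay curve singularity of minimal multiplicity $d+1$.
Examples are the plane double points ($d=1$), the union of $d+1$ coordinate axes, and $\C\oplus t^{d+1}\C[t]$.

\begin{cor}\label{bound}
Suppose that the local ring $A_\fm$ contains a non-zero-divisor $x$ such that $\fm^2\subset xA_\fm$ and
$\dim A_\fm/xA_\fm=d+1$. Then $R_n(A)$ is isomorphic, as an $S_n$-module, to a direct summand of $R_n(A_U)$, where $\dim U=d$.
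For the double point $y^2=x^l$ with $l\ge n$ the two modules are isomorphic.
\end{cor}
\begin{proof}
By Lemma \ref{trunc} we may replace $A$ by $A_\fm/x^nA_\fm$. We have $A_\fm/xA_\fm=\C\oplus U$ with $U\cdot U=0$, and $x$ is a
non-zero-divisor. So the graded algebra associated with the $x$-adic filtration is $A_U/x^nA_U$. For the induced filtration
on $A^{\T n}$, the initial form of $p(a)$ is obtained by applying $p$ to the initial form of $a$. Hence
$\mathrm{gr}\,R_n(A)$ is a quotient of $R_n(A_U/x^nA_U)=R_n(A_U)$. If $l\ge n$, then the curves $y^2=x^l$ and $y^2=0$ agree
modulo $\fm^n$, and Lemma \ref{trunc} applies.
\end{proof}

\begin{rem}\label{super}
The space $R_{n,k}$ is the cokernel of a natural map between Schur functors of $U$, and this presentation makes sense when
$U$ is a superspace. Therefore \eqref{main} holds for superspaces, provided that $P_{\bar\la}(u;q)$ is expanded in Schur
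functions and each of them is read as the character of the corresponding Schur functor of $U$. Let $U$ be an odd line of
weight $\theta$. Then $R_n(A_U)$ is the superspace coinvariant ring, and $P_{\bar\la}(u;q)$ becomes
$\theta^{n-\la_1}q^{\sum_{j\ge2}\binom{\la_j}2}$. Up to the notation of \cite{HRS}, this is the formula conjectured by the
Fields Institute combinatorics group. Its Hilbert series form was proved in \cite{RW}, and the full formula in \cite{MRW}.
The argument above gives another proof.
\end{rem}

\section{Reduced curves}\label{reduced}

\subsection{The cusp}
Let $n\ge2$, let $C\subset\C^2$ be the curve $f=y^2-x^3=0$, and let $A=\C[t^2,t^3]$ be its coordinate ring. Denote by $H$ the
Hilbert scheme of $n$ points in $\C^2$, by $\cB$ the tautological bundle of rank $n$, and by $\cP$ the Procesi bundle. Put
$\C[\mathbf x,\mathbf y]=\C[x_1,y_1,\dots,x_n,y_n]$. We use the following known facts.
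\begin{enumerate}
\item The bundle $\cP$ is a quotient of $\cO_H\T\C[\mathbf x,\mathbf y]$. Its fibres are regular representations of $S_n$,
and $\cP^{S_n}=\cO_H$, $\cP^{S_{n-1}}=\cB$ \cite{H1}.
\item One has $H^0(H,\cP)=\C[\mathbf x,\mathbf y]$, $\operatorname{End}\cP=\C[\mathbf x,\mathbf y]\rtimes S_n$, and
$\operatorname{Ext}^i(\cP,\cP)=0$ for $i>0$ \cite{BKR,H2}.
\item One has $\Lambda^k\cB\simeq(\cP\T\Lambda^k\C^n)^{S_n}$, where $\C^n$ is the permutation representation \cite{Kr}.
\item The Picard group of $H$ is generated by $\det\cB$ \cite{F}.
\end{enumerate}

Let $Y\subset H$ be the Hilbert scheme of $n$ points on $C$, that is, the zero scheme of the section $f$ of $\cB$. Let
$\fq\subset(A^{\T n})^{S_n}$ be the maximal ideal generated by the $p(a)$, $a\in\fm$. On $Y$ the function $p(a)$ is the trace
of $a$ on $\cB$. Let $Z\subset Y$ be the subscheme defined by $\fq\cO_Y$.

A nonzero proper ideal of $\C[[t^2,t^3]]$ whose minimal order is $k$ contains $t^{k+2}\C[[t]]$. So it is either
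$t^k\C[[t]]$, of colength $k-1$, or $(t^k+ct^{k+1})$, of colength $k$. It follows that the points of $Z$ are the ideals
\begin{equation}\label{line}
\C\,(c_0t^n+c_1t^{n+1})+t^{n+2}\C[t],\qquad(c_0:c_1)\in\mathbb P^1.
\end{equation}
It also follows that all the fibres of the projective morphism $Y\to S^nC$ have dimension at most one, and that
$\dim Y=n$.

\begin{lem}\label{sections}
One has $H^0(Z,\cP)=R_n(A)$ and $H^1(Z,\cP)=0$.
\end{lem}
\begin{proof}
Since $Y$ has codimension $n$, the Koszul complex $\cP\T\Lambda^\bullet\cB^*$ of the section $f$ resolves $\cP|_Y$. Its terms
have no higher cohomology by (2) and (3). By (1) and (2), the $\C[\mathbf x,\mathbf y]$-module $\Hom(\cB,\cP)$ is generated by
the evaluations at the $n$ points. Hence
\[
H^0(Y,\cP)=\C[\mathbf x,\mathbf y]/\big(f(x_i,y_i)\big)=A^{\T n},\qquad H^i(Y,\cP)=0\ \ (i>0).
\]
Taking invariants, we get $H^0(\cO_Y)=(A^{\T n})^{S_n}$ and $H^1(\cO_Y)=0$.

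The rest is the argument familiar from rational surface singularities (cf.\ \cite{A}). The bound on the fibre dimension
shows that $H^2$ vanishes on coherent sheaves on $Y$, so $H^1$ is right exact. A choice of $m$ generators of $\fq$ gives an
exact sequence
\[
0\to\cK\to\cO_Y^{\oplus m}\to\fq\cO_Y\to0.
\]
The ideal $H^0(\fq\cO_Y)$ is proper and contains $\fq$, so it equals $\fq$. Therefore $H^1(\cK)=0$. Since $\cP$ is globally
generated, $H^1(\cK\T\cP)=0$ as well. Tensoring the sequence with $\cP$, we obtain $H^0(Y,\fq\cP)=\fq A^{\T n}$ and
$H^1(Y,\fq\cP)=0$. The lemma now follows from the exact sequence $0\to\fq\cP|_Y\to\cP|_Y\to\cP|_Z\to0$.
\end{proof}

\begin{lem}\label{mult}
The line bundle $\det\cB$ has degree $n-1$ on $Z$.
\end{lem}
\begin{proof}
On the family \eqref{line} the bundle $\cB$ is the quotient of a trivial bundle by $\cO(-1)$. So $\det\cB$ has degree one on
$Z_{\rm red}$, and we must show that $Z$ has multiplicity $n-1$. We compute its complete local ring at the ideal $(t^n)$.

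Let $D$ be a local Artinian $\C$-algebra and put $\hat A=D[[t^2,t^3]]$. The flat deformations of $(t^n)$ over $D$ are the
principal ideals $g\hat A$, where $g$ lifts $t^n$. By the Weierstrass preparation theorem $g$ is the product of a unit of
$D[[t]]$ and a polynomial
\[
\gamma(t)=t^n-e_1t^{n-1}+\dots+(-1)^ne_n
\]
with nilpotent $e_j$. Multiplying $g$ by a unit of $\hat A$, we can write it uniquely as $g=\gamma(t)(1+ct)$ with nilpotent
$c$. The condition $g\in\hat A$ says that $g$ has no linear term, that is,
\begin{equation}\label{chart}
e_{n-1}=c\,e_n.
\end{equation}

Let $a\in\hat A$ and let $I=t^2D[[t]]$. The free $D$-module $\hat A/gI$ has a filtration with quotients $\hat A/g\hat A$ and
$g\hat A/gI\simeq\hat A/I$, and another with quotients $\hat A/I$ and $I/gI$. So $a$ has the same trace on $\hat A/g\hat A$ as
on $I/gI\simeq D[t]/(\gamma)$. Thus $p(t^j)$ is the $j$-th power sum of the roots of $\gamma$. The vanishing of all the power
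sums with $j\ge2$ is equivalent to
\[
e_j=e_1^j/j!\ \ (1\le j\le n),\qquad e_1^{n+1}=0.
\]
Equation \eqref{chart} then reads $e_1^{n-1}(1-ce_1/n)=0$. So the complete local ring of $Z$ is $\C[[c,e_1]]/(e_1^{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem B]
For an irreducible $S_n$-module $\tau$ put $\cP_\tau=\Hom_{S_n}(\tau,\cP)$. This bundle has rank $\dim\tau$, and by (4) we have
$\det\cP_\tau\simeq(\det\cB)^{c_\tau}$ for an integer $c_\tau$. To find $c_\tau$, restrict to the projective line in $H$ over a
cycle with one double point and $n-2$ simple points. On this line $\det\cB=\cO(1)$ and
$\cP=\Ind_{S_2}^{S_n}(\cO\oplus\cO(1)\T\sgn)$. So $c_\tau$ is the multiplicity of $\tau$ in $\Ind_{S_2}^{S_n}\sgn$.

The trivial module occurs once in $R_n(A)$, so $\chi(\cO_Z)=1$ by Lemma \ref{sections}. The Riemann--Roch theorem on $Z$ and
Lemmas \ref{sections} and \ref{mult} show that $\tau$ occurs in $R_n(A)$ with multiplicity
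\[
\chi(Z,\cP_\tau)=\dim\tau+(n-1)c_\tau.
\]
This is \eqref{node}. The dimension formulas follow from it and from \eqref{FL}.
\end{proof}

\subsection{Coordinate axes}
In this subsection $r=2$. Let $A=\C\oplus\fm$ and $A'=\C\oplus\fm'$ be finitely generated graded algebras, with $\fm$ and
$\fm'$ in positive degrees. Their wedge is the bigraded algebra $A\vee A'=\C\oplus\fm\oplus\fm'$ with $\fm\fm'=0$. We put
\[
\Phi_A=\sum_{n\ge0}z^n\ch W_A(n\om_1),
\]
where the character records the grading, and records the weight by the variable $s$. Several gradings may be kept at once.

\begin{prop}\label{wedge}
One has $\Phi_{A\vee A'}=(1-zs)(1-z/s)\,\Phi_A\Phi_{A'}$.
\end{prop}
\begin{proof}
Let $\C[V\T A]$ be the symmetric algebra of the graded dual of $V\T A$. It is a free module over $S=\C[V\T1]$. Multiplication
by $a\in\fm$ induces a derivation $\partial_a$ of $\C[V\T A]$. This derivation is $S$-linear because $aA\subset\fm$.
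By \eqref{FL}, the common kernel $\mathcal D_A$ of the $\partial_a$ is $\bigoplus_nW_A(n\om_1)^*$.

The component of $\mathcal D_A$ of a fixed degree for the grading of $A$ is the kernel of a homogeneous map between free
$S$-modules of finite rank. Since $S$ is a polynomial ring in two variables, this kernel is free. So $\mathcal D_A$ is a free
$S$-module, and so is $\mathcal D_{A'}$.

We have $\C[V\T(A\vee A')]=\C[V\T A]\T_S\C[V\T A']$. The derivations $\partial_a$ with $a\in\fm$ act on the first factor only,
and those with $a\in\fm'$ on the second factor only. As $\C[V\T A']$ is free over $S$, the common kernel of the former is
$\mathcal D_A\T_S\C[V\T A']$. As $\mathcal D_A$ is free over $S$, the common kernel of the latter on this subspace is
$\mathcal D_A\T_S\mathcal D_{A'}$. Thus
\[
\mathcal D_{A\vee A'}=\mathcal D_A\T_S\mathcal D_{A'}.
\]
It remains to take characters, using that $S$ has character $(1-zs)^{-1}(1-z/s)^{-1}$.
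\end{proof}

\begin{proof}[Proof of Theorem C]
The union of the axes is the wedge of $d$ lines. By Theorem \ref{known}, $(ii)$,
\[
\Phi_{\C[x]}=\sum_{a,b\ge0}\frac{(q)_{a+b}}{(q)_a(q)_b}\,z^{a+b}s^{a-b}.
\]
So the character formula follows from Proposition \ref{wedge}. At $s=q_1=\dots=q_d=1$ it becomes
\[
\frac{(1-z)^{2d-2}}{(1-2z)^d}=\sum_{j\ge0}\binom{d+j-1}j\frac{z^{2j}}{(1-z)^{2j+2}},
\]
which gives the dimensions.
\end{proof}

\begin{thebibliography}{MRW}

\bibitem[A]{A} M.~Artin, {\it On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966), 129--136.

\bibitem[BKR]{BKR} T.~Bridgeland, A.~King, M.~Reid, {\it The McKay correspondence as an equivalence of derived categories},
J. Amer. Math. Soc. 14 (2001), 535--554.

\bibitem[CFK]{CFK} V.~Chari, G.~Fourier, T.~Khandai, {\it A categorical approach to Weyl modules},
Transform. Groups 15 (2010), 517--549.

\bibitem[CL]{CL} V.~Chari, S.~Loktev, {\it Weyl, Demazure and fusion modules for the current algebra of $\msl_{r+1}$},
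Adv. Math. 207 (2006), 928--960.

\bibitem[CP]{CP} V.~Chari, A.~Pressley, {\it Weyl modules for classical and quantum affine algebras},
Represent. Theory 5 (2001), 191--223.

\bibitem[F]{F} J.~Fogarty, {\it Algebraic families on an algebraic surface II. The Picard scheme of the punctual Hilbert
scheme}, Amer. J. Math. 95 (1973), 660--687.

\bibitem[FKM]{FKM} E.~Feigin, A.~Khoroshkin, I.~Makedonskyi, {\it Duality theorems for current groups},
Israel J. Math. 248 (2022).

\bibitem[FL]{FL} B.~Feigin, S.~Loktev, {\it Multi-dimensional Weyl modules and symmetric functions},
Comm. Math. Phys. 251 (2004), 427--445; arXiv:math/0212001.

\bibitem[GHL]{GHL} N.~Guay, D.~Hernandez, S.~Loktev, {\it Double affine Lie algebras and finite groups}, arXiv:0901.3205.

\bibitem[GP]{GP} A.~Garsia, C.~Procesi, {\it On certain graded $S_n$-modules and the $q$-Kostka polynomials},
Adv. Math. 94 (1992), 82--138.

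\bibitem[H1]{H1} M.~Haiman, {\it Hilbert schemes, polygraphs and the Macdonald positivity conjecture},
J. Amer. Math. Soc. 14 (2001), 941--1006.

\bibitem[H2]{H2} M.~Haiman, {\it Vanishing theorems and character formulas for the Hilbert scheme of points in the plane},
Invent. Math. 149 (2002), 371--407.

\bibitem[HRS]{HRS} J.~Haglund, B.~Rhoades, M.~Shimozono, {\it Ordered set partitions, generalized coinvariant algebras, and
the Delta Conjecture}, Adv. Math. 329 (2018), 851--915.

\bibitem[Kr]{Kr} A.~Krug, {\it Remarks on the derived McKay correspondence for Hilbert schemes of points and tautological
bundles}, Math. Ann. 371 (2018), 461--486.

\bibitem[Ku]{Ku} T.~Kuwabara, {\it Symmetric coinvariant algebras and local Weyl modules at a double point},
arXiv:math/0407429.

\bibitem[L]{L} S.~Loktev, {\it Weight multiplicity polynomials of multi-variable Weyl modules}, arXiv:0806.0170.

\bibitem[MRW]{MRW} S.~Murai, B.~Rhoades, A.~Wilson, {\it A proof of the Fields Conjectures}, preprint, 2025.

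\bibitem[RW]{RW} B.~Rhoades, A.~Wilson, {\it The Hilbert series of the superspace coinvariant ring},
Forum Math. Pi 12 (2024).

\end{thebibliography}
\end{document}
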